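# Basin entropy signals a fold of cycles, not the Hopf bifurcation, in a bistable time-delayed system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of $\dot x=x-x^3+cx(t-\tau)$ by Tarigo, Stari, Masoller and Martí suggested that the basin entropy $S_b$ warns of a Hopf bifurcation but not of a pitchfork bifurcation. We study the coefficient $K=\lim_{\varepsilon\to0}S_b/\varepsilon$, where $\varepsilon$ is the box size. We prove that $K$ diverges, at least like an inverse square root, at a fold of periodic orbits, and that this fold always comes strictly before the Hopf bifurcation. At the Hopf bifurcation itself, $K$ vanishes like a square root. At the pitchfork it stays bounded and then jumps to zero. For $-1<c<0$, a fold occurs at some delay exactly when $c<-1/3$, whereas the Hopf bifurcation requires $c<-1/2$. The warning can therefore appear with no Hopf bifurcation to follow.

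**A system with several attractors often becomes harder to predict as a parameter changes. To use this as a warning, one must know which event it announces. We answer this question for a bistable system with delayed feedback. Just before a large oscillation is born, solutions switch many times between the two wells, and this forces the basin boundary to be long. The steady states lose their stability later, or never.**

## I. Introduction

The basin entropy measures how uncertain the final state of a multistable system is when the initial state is known with finite precision [1]. Wagemakers, Daza and Sanjuán computed it across bifurcations of low-dimensional examples [2]. They found a jump at a pitchfork and a decay to zero at a subcritical Neimark–Sacker bifurcation.

Tarigo et al. [3] applied it to a bistable equation with linear delayed feedback, using a plane of initial functions. They found $S_b$ proportional to the box size and insensitive to an approaching pitchfork. On the way to the Hopf curve it rose, peaked just before oscillations appeared, and then fell. They interpreted the rise as an indicator of the Hopf bifurcation. A later numerical study extended the method to randomly sampled histories [4].

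The equation is also the Suarez–Schopf oscillator [5]. Near its Takens–Bogdanov point, normal form theory gives a fold of cycles before the subcritical Hopf bifurcation [6]. Farther away this order has been found numerically [7,8], and it is part of a global scenario conjectured by Anikushin and Romanov [8]. A Lyapunov functional gives convergence to steady states for $|c|\tau<1$ [9].

Here we prove this order along the whole Hopf curve, find the exact feedback threshold for large oscillations, and determine how the entropy responds to each bifurcation. The proofs use the theory of sign changes of Mallet-Paret and Sell [10,11]. Our comparison argument adapts the non-crossing idea of Kaplan and Yorke [12]. Our area inequality combines the positive compound equation of Mallet-Paret and Nussbaum [13] with a convexity argument in the spirit of Kingman [14].

Section II introduces the equation and the published tools, and Sec. III defines the entropy. Section IV states and proves the theorem, and Sec. V discusses its scope.

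## II. Model

With $\alpha=-c\in(0,1)$, the equation is
$$\dot x=f(x)-\alpha x(t-\tau),\qquad f(x)=x-x^3. \tag{1}$$
We write $P=(\alpha,\tau)$. The segment of $x$ on $[t-\tau,t]$ is $x_t$, with the supremum norm. When $\tau$ varies, time is understood to be rescaled so that the phase space is fixed. All solutions are bounded in forward time.

The steady states are $0$ and $x_\pm=\pm\sqrt{1-\alpha}$. The origin is a hyperbolic saddle with one unstable root, which is real. The states $x_\pm$ are exponentially stable if $\alpha\le1/2$, or if $\alpha>1/2$ and
$$\tau<\tau_H(\alpha)=\frac{\arccos(3-2/\alpha)}{\sqrt{\alpha^2-(3\alpha-2)^2}}.$$
At $\tau_H$ one simple pair of roots crosses the imaginary axis transversally [6,8,15].

For $\alpha\tau>1$, define $\theta\in(0,\pi)$, $\omega$ and $A_*$ by
$$\theta/\sin\theta=\alpha\tau,\qquad \omega=\theta/\tau,\qquad A_*=\alpha\cos\theta. \tag{2}$$
Then $A_*<1$, and $A_*$ decreases with $\tau$. At $\tau_H$ it equals $1-3x_+^2$, and the critical roots are $\pm i\omega$.

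An *entire solution* is a bounded solution on $\mathbb R$. A *large cycle* is a periodic solution that changes sign. Let $\mathcal O\subset(0,1)\times(0,\infty)$ be the set of parameters that have a large cycle.

The initial functions are
$$x_{in}(t)=x_{\rm off}+a\,g(t),\qquad z=(x_{\rm off},a)\in\Omega=[-1,1]^2. \tag{3}$$
We allow two choices. The first is $g(t)=\sin t$ with $\tau\le2$. This is the family and window of [3], and it covers the transitions scanned there at $\tau=0.5$, $\tau=1.9$ and $c=-0.9$. The second is $g(t)=t$, with any delay.

Differences of solutions, and derivatives of solutions with respect to $z$, satisfy an equation of the form
$$\dot y=A(t)y-\alpha y(t-\tau). \tag{4}$$
We call $y$ *slow from time $s$* if $y_s$ is nonzero and has at most one sign change.

Besides standard local theory [15], we use three known results.

**(F1) Limit sets** [11]. The limit set of a solution of (1) is either a periodic orbit, or consists of orbits that tend to steady states in both time directions. In the second case, invariant measures on the limit set are carried by its steady states. Hence $\limsup t^{-1}\int_0^t x^2$ is at most the largest square of those states.

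**(F2) Floquet multipliers** [10,13]. If $A$ is periodic and (4) has a slow solution of the same period, then the multipliers of modulus at least one have total algebraic multiplicity at most two.

**(F3) Center reduction** [15,16]. Let a sufficiently smooth family of maps $G_P$ have a fixed point at $P_0$ whose spectrum consists of a finite-dimensional part on the unit circle and a remainder strictly inside. Locally there are a center manifold and a retraction $\pi_P$ onto it that commutes with $G_P$. The retraction is jointly $C^1$ in the point and in $P$, and its derivative at the fixed point is the spectral projection. Its fibers contract at a fixed exponential rate while the base orbit stays nearby.

The $C^1$ regularity in (F3) can be seen as follows. Let $r$ be the center coordinate and $F$ the center map, cut off so that $\|DF^{\pm1}\|$ is close to one. Then $\pi=\lim F^{-n}\circ r\circ G^n$ converges geometrically in $C^1$.

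## III. Basin Entropy

We label initial functions by their eventual well:
$$B_\pm=\{z:\liminf_{t\to\infty}\pm x(t)>0\},\qquad B_0=\{z:x(t)\to0\}.$$
All remaining points receive a fourth label, "oscillating".

Up to null sets, these are the labels of [3], unless periodic orbits confined to one well attract a set of positive area. In that case [3] would merge mirror-image attractors into one label, whereas we keep the wells apart. Refining a partition increases entropy, so our lower bounds also hold when every attractor has its own label.

Let $p_j(z)$ be the fraction of the square of side $\varepsilon\le1$ centered at $z$ that carries label $j$. Averaging over all such squares contained in $\Omega$ gives
$$S_b(\varepsilon)=-\frac1{(2-\varepsilon)^2}\int\sum_jp_j\log p_j\,dz,\qquad K=\lim_{\varepsilon\to0}\frac{S_b(\varepsilon)}{\varepsilon}.$$
Thus $S_b$ is the large-sample limit of the usual random-box estimator.

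For a unit vector $n$, cut the centered unit square by the line $n\cdot z=\eta$. Let $\kappa(n)$ be the integral over $\eta$ of the entropy of the two areas. It is continuous and positive, and it equals $1/2$ on the axes.

**Lemma 1.** Let $\Gamma$ be a $C^1$ curve that is embedded and closed in a neighborhood of $\Omega$. Suppose that, up to null sets, the label is locally constant off $\Gamma$ and differs on its two sides. Then
$$K=\frac14\int_{\Gamma\cap\operatorname{int}\Omega}\kappa(n)\,d\ell, \tag{5}$$
where $n$ is the normal to $\Gamma$.

*Proof.* Only centers within $\varepsilon$ of $\Gamma$ contribute. Write $\Gamma$ locally as a graph $(s,\varphi(s))$, and the center as $(s,\varphi(s)+\varepsilon\eta)$ with $\eta$ bounded. At interior points of $\Omega$, the partition of the rescaled box tends to a partition by a straight line. At almost every point of $\Gamma\cap\partial\Omega$ the curve is tangent to the edge, so the entropy of boxes contained in $\Omega$ tends to zero. Dominated convergence gives (5). ∎

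## IV. Results

**Theorem.** The following statements hold for either family (3).

**(a) Linear scaling.** The set $\mathcal O$ is closed. For $P\notin\mathcal O$, the window is covered by $B_+$, $B_-$ and a smooth curve $\Gamma=B_0$ that separates them. Formula (5) holds, and $0<K<\infty$.

**(b) Pitchfork.** Fix $\tau<1$. As $\alpha\uparrow1$, $K$ stays between two positive constants. For $1\le\alpha\le1/\tau$, $S_b=0$.

**(c) Fold.** At every $P_F\in\partial\mathcal O$ there is a large cycle with a double Floquet multiplier $1$. There is a constant $C>0$ such that
$$K(P)\ge C\,|P-P_F|^{-1/2}\qquad\text{for all }P\notin\mathcal O\text{ near }P_F.$$

**(d) Hopf.** The region $\tau\ge\tau_H(\alpha)$ lies in the interior of $\mathcal O$, and $S_b=0$ there. As $P$ approaches a point of the Hopf curve from the stable side,
$$K=(C_H+o(1))\sqrt{\tau_H-\tau},\qquad S_b(\varepsilon)\le C\varepsilon\sqrt{\tau_H-\tau},$$
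where $C_H>0$ and $C$ is independent of $\varepsilon$.

**(e) Threshold.** Every point of $\mathcal O$ satisfies $\alpha\tau>1$ and $\alpha>1/3$. Conversely, if $\alpha>1/3$, then $(\alpha,\tau)\in\mathcal O$ for all large $\tau$.

In particular, each $\alpha>1/3$ has a first fold delay $\tau_F$. For $\alpha>1/2$,
$$1/\alpha<\tau_F<\tau_H.$$
Parts (c) and (d) then give a fixed $\delta>0$ such that
$$\frac{\sup_{\tau\ge\tau_H-\delta}S_b(\varepsilon)}{\sup_{\tau<\tau_F}S_b(\varepsilon)}\longrightarrow0\qquad(\varepsilon\to0),$$
provided $\tau_H\le2$ if the sinusoid is used. For $1/3<\alpha\le1/2$ and linear histories, $K$ diverges although $x_\pm$ are stable at every delay.

After some preliminaries we prove (d), (a), (c), (e) and (b), in that order. The set $\mathcal O$ does not depend on $g$, so statements about it may always be derived with $g(t)=t$.

### A. Preliminaries

**Lemma 2.** Let $y$ solve (4).

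(i) If $y$ is slow from time $0$, then its zeros after $2\tau$ are simple and more than $\tau$ apart.

(ii) Suppose $y(s)=0$ and $y\ne0$ on $[s-\tau,s)$. Then $e^{\nu t}|y(t)|$ increases after $s$ for as long as $A+\nu\ge\alpha e^{\nu\tau}$.

*Proof.* Part (i) is classical [10]. The function $v=y\exp(-\int A)$ satisfies $\dot v=-\beta(t)v(t-\tau)$ with $\beta>0$. If the initial segment changes sign at $s$, then $|v|$ is nondecreasing on $[0,s+\tau]$. So there is $t_1\le\tau$ such that $v_{t_1}$ is nonzero and of one sign, say nonnegative.

On $[t_1,t_1+\tau]$, $v$ is nonincreasing. Either it is positive there, or it has a last zero $t_2$ there and is negative on $(t_2,t_2+\tau]$. In both cases we obtain a zero-free segment. After such a segment the next zero is simple, and $|v|$ then increases for a time $\tau$. Induction proves (i).

For (ii), take $y<0$ before $s$ and put $v=e^{\nu t}y$. As long as $v$ has been increasing since $s$, we have $\dot v\ge\alpha e^{\nu\tau}(v(t)-v(t-\tau))>0$. ∎

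By (i), a nonzero entire solution that is nonnegative on an open left half-line is positive there.

**Lemma 3.** For $z$ in a neighborhood of $\Omega$, the difference of two distinct solutions from (3) is slow from some time in $[0,\tau]$. So is the derivative of a solution along any nonzero direction in $z$.

*Proof.* The initial segment is a nonzero combination of $1$ and $g$. It can change sign twice only if $\tau>\pi/2$ and it is a multiple of $b+\sin t$, with $0.9<\sin\tau<b<1$.

In this case $|x_{in}|\le2.1$ gives $|x(t)|\le1.6$ for $t\ge0$, so $A\ge-7$. Put $s=\tau-\pi/2<0.43$. For $0\le t\le s$,
$$y(t)e^{-\int_0^tA}\ge0.9-e^{7s}\int_0^s(1-\cos\sigma)\,d\sigma\ge0.9-21s^3/6>0.$$
Hence $y_s$ has one sign change. ∎

Fix $t_0=5\tau$. We will also use the identity
$$\frac d{dt}\Big[x(t)-\alpha\int_{t-\tau}^tx\Big]=x(x_+^2-x^2). \tag{6}$$
It shows that no solution remains forever in a closed interval that contains no steady state. It also shows that an entire solution with $q\ge x_+$ on a left half-line tends to $x_+$ at $-\infty$.

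**Lemma 4.** Let $q$ be an entire solution.

(i) We have $|q|\le\sqrt{1+\alpha}$, and $\dot q>-0.903$ wherever $q>0.999$.

(ii) Suppose $q\not\equiv x_+$ has a positive local maximum $Q$ at $s$, and $q\le Q$ before $s$. Then $Q>x_+$.

*Proof.* (i) The suprema $M$ of $|q|$ and $D$ of $|\dot q|$ are attained on limits of translates of $q$. At an extremum realizing $M$, Eq. (1) gives $M^3-M\le\alpha M$. At one realizing $D>0$, the differentiated equation gives $|f'(q)|D\le\alpha D$. There $|q|<1$, so $D\le2/\sqrt{27}+\sqrt2<1.8$.

On a maximal interval where $q>0.999$, we have $\ddot q=f'(q)\dot q-\alpha\dot q(t-\tau)$ with $f'(q)<-1.994$. At the left endpoint, if it is finite, $\dot q\ge0$. Variation of constants gives $\dot q\ge-D/1.994>-0.903$.

(ii) From $\dot q(s)=0$ we get $f(Q)\le\alpha Q$, so $Q\ge x_+$. Equality would give $q-x_+$ a double zero, contrary to Lemma 2(i). ∎

Call an entire solution *escaping* if, for some $s_0\le\infty$, it is positive on $(-\infty,s_0)$ and tends to $0$ as $t\uparrow s_0$.

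For small delays, consider the functional (compare [9])
$$L=\frac{x^4}4-\frac{(1-\alpha)x^2}2+\frac\alpha2\int_0^\tau(\tau-\sigma)\dot x(t-\sigma)^2d\sigma.$$
Differentiation gives
$$\dot L=-(1-\alpha\tau)\dot x^2-\frac\alpha2\int_0^\tau(\dot x(t)-\dot x(t-\sigma))^2d\sigma. \tag{7}$$
If $\alpha\tau\le1$, the invariance principle shows that every solution converges to a steady state. A nonconstant entire solution must then run from $0$ to $x_\pm$, with $L\le0$. It has no zero, since $L$ would be positive there. Thus there are neither cycles nor escaping solutions when $\alpha\tau\le1$.

### B. An area inequality

**Lemma 5.** If $\alpha\tau>1$, then for almost every $z\in\Omega$,
$$\limsup_{t\to\infty}\frac1t\int_0^tx(s)^2ds\ge\frac{1-A_*}3.$$

*Proof.* Let $y_1,y_2$ be the partial derivatives of $x$ with respect to $z$. They solve (4) with $A=1-3x^2$. Put
$$w(t,\sigma)=y_1(t)y_2(t-\sigma)-y_2(t)y_1(t-\sigma).$$
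Take $0<\sigma\le\tau$ and $t-\sigma>3\tau$. By Lemmas 2 and 3, the map $z\mapsto(x(t),x(t-\sigma))$ is injective and its Jacobian $w$ never vanishes. We may assume $w>0$. The images are uniformly bounded, so
$$\int_\Omega w(t,\sigma)\,dz\le C. \tag{8}$$

Let $S(\sigma)=\sin\omega\sigma$. Equations (4) and (2) give
$$(\partial_t+\partial_\sigma)w=Aw+\alpha w(t-\sigma,\tau-\sigma),\qquad S'=A_*S+\alpha S(\tau-\sigma).$$
Simplicity of zeros gives $\partial_\sigma w(t,0)>0$. So $h=\log(w/S)$ extends to a $C^1$ function on $0\le\sigma\le\tau$. Using $e^X-1\ge X$, we obtain
$$(\partial_t+\partial_\sigma)h\ge A-A_*+\alpha\frac{S(\tau-\sigma)}{S(\sigma)}\big[h(t-\sigma,\tau-\sigma)-h(t,\sigma)\big].$$

Multiply by $\rho=S(\sigma)S(\tau-\sigma)$. This weight vanishes at both endpoints, and $\rho'=\alpha[S(\tau-\sigma)^2-S(\sigma)^2]$. Integration by parts gives
$$\frac d{dt}\int_0^\tau\rho h\,d\sigma\ge(A-A_*)\int_0^\tau\rho\,d\sigma+\alpha\int_0^\tau S(\sigma)^2\big[h(t-\tau+\sigma,\sigma)-h(t,\sigma)\big]d\sigma.$$
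Therefore
$$E(t)=\int_0^\tau\rho\,h(t,\sigma)\,d\sigma+\alpha\int_0^\tau S(\sigma)^2\int_{t-\tau+\sigma}^th(s,\sigma)\,ds\,d\sigma$$
satisfies $\dot E\ge(A-A_*)\int\rho$.

Now $E$ is the integral of $h$ against a positive measure of constant mass $m$, and both densities contain a factor $S(\sigma)$. Jensen's inequality and (8) give $\int_\Omega e^{E(t)/m}dz\le C$. Since $E(t_0)$ is bounded on $\Omega$, with $\gamma=m^{-1}\int\rho$ we obtain
$$\sup_{t\ge t_0}\int_\Omega\exp\Big(\gamma\int_{t_0}^t(1-A_*-3x^2)\,ds\Big)dz<\infty.$$
By Fatou's lemma, the inner integral does not tend to $+\infty$ for almost every $z$. The claim follows. ∎

Together with (F1), this has the following consequence.

**Corollary.** If $\alpha\tau>1$ and $x_\pm$ are exponentially stable, then almost every $z$ lies in $B_\pm$ or is attracted to a large cycle.

### C. The Hopf bifurcation: proof of (d)

*Beyond the curve.* Let $q$ be a positive periodic solution. Write $\langle\cdot\rangle$ for the mean over a period, and put $\varrho=q(t-\tau)/q(t)$. Since $\langle\dot q/q\rangle=\langle\log\varrho\rangle=0$,
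$$x_+^2-\langle q^2\rangle=\alpha\langle\varrho-1-\log\varrho\rangle\ge\frac\alpha4\big\langle(q(t)-q(t-\tau))^2\big\rangle. \tag{9}$$
The inequality uses $\varrho-1-\log\varrho\ge(\varrho-1)^2/(2\max(1,\varrho)^2)$ and $q^2\le2$.

For $\tau>\tau_H$ we have $(1-A_*)/3>x_+^2$. By (F1), (9) and Lemma 5, almost every $z$ is then attracted to a large cycle. Hence $P\in\mathcal O$ and $S_b=0$.

*Subcriticality.* Fix $P_H$ on the Hopf curve. The deviation $y=x-x_+$ has nonlinearity $-3x_+y^2-y^3$ and characteristic function $\Delta(\lambda)=\lambda-A_*+\alpha e^{-\lambda\tau}$. One has
$$\Delta(0)=2x_+^2,\qquad\Delta(2i\omega)=-2x_+^2(1+2e^{-i\theta}),\qquad\Delta'(i\omega)=1-\theta\cot\theta+i\theta.$$
The cubic coefficient of the Hopf normal form is
$$c_1=\frac1{\Delta'(i\omega)}\Big(-3+\frac{36x_+^2}{\Delta(0)}+\frac{18x_+^2}{\Delta(2i\omega)}\Big).$$
The inequalities $1-\theta\cot\theta\ge\theta^2/3$ and $3\sin\theta\le\theta(2+\cos\theta)$ give
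$$|\Delta'(i\omega)|^2\operatorname{Re}c_1=\frac{6\,[(11+7\cos\theta)(1-\theta\cot\theta)-3\theta\sin\theta]}{5+4\cos\theta}\ge2\theta^2>0.$$

For $P$ near $P_H$ with $\tau<\tau_H$, the center manifold therefore carries a repelling cycle of radius proportional to $\sqrt{\tau_H-\tau}$, to leading order. Center orbits inside it converge to $x_+$, and those outside leave a fixed neighborhood. For $\tau\ge\tau_H$, all center orbits except $x_+$ leave.

*Slow solutions have a center component.* The spectral projection at $P_H$ is represented by
$$\xi(t)=y(t)-\alpha\int_0^\tau e^{-i\omega\sigma}y(t-\tau+\sigma)\,d\sigma.$$
We claim that every slow solution of (4) with $A\to A_*$ satisfies
$$\|y_t\|\le C|\xi(t)|\quad\text{along a sequence }t\to\infty. \tag{10}$$

Let $v$ and $\beta$ be as in the proof of Lemma 2(i). Then $\tau\beta\to(\theta/\sin\theta)e^{-\theta\cot\theta}>1/e$. By Myshkis's criterion [17], $\liminf\tau\beta>1/e$ forces arbitrarily large zeros. Let $t-\tau$ be one of them. On $[t-\tau,t]$, $y$ has one sign and $|y|$ is comparable to an increasing function. Since $\sin\omega\sigma\ge0$ on $[0,\tau]$, with a positive lower bound on $[\tau/2,\tau]$, we get $\int_{t-\tau}^t|y|\le C|\operatorname{Im}\xi|$. Also $\|y_t\|\le C|y(t)|\le C(|\xi|+\int_{t-\tau}^t|y|)$. This proves (10).

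Apply (F3) to a time-$T$ map with $T$ large. By (10) and Lemma 3, the map $z\mapsto\pi_P(x_{in})$ is a local diffeomorphism near $(x_+,0)$. Let $D_+$ be the preimage of the closed disk bounded by the Hopf cycle, or the single point $(x_+,0)$ if $\tau\ge\tau_H$. Put $D_-=-D_+$. Then $D_\pm\subset B_\pm$. After centering and division by $\sqrt{\tau_H-\tau}$, the curve $\partial D_+$ converges in $C^1$ to an ellipse.

*Other solutions stay away from $x_+$.* Fix a small $\delta>0$. At $P_H$, a solution that keeps $\|x_t-x_+\|\le\delta$ forever lies on the fiber of $x_+$. It therefore satisfies $y\to0$ and $\xi=o(\|y_t\|)$. By (10), $y=x-x_+$ is not slow.

It follows that, for $P$ near $P_H$, every $z\notin D_+$ has $\|x_t-x_+\|>\delta$ at some $t\ge t_0$. Near $(x_+,0)$ this follows from the center dynamics. Elsewhere it follows from Lemma 3, continuity and compactness.

After that time, the distance stays above a uniform $\delta_1>0$. Otherwise there would be solutions, with $P\to P_H$, that travel inside the $\delta$-ball from its boundary to points arbitrarily close to its center. A subsequence converges to a solution at $P_H$ with $x-x_+$ slow. By Lemma 2 it cannot reach the center in finite time. So it stays in the ball forever, which we have just excluded.

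*Almost all of them oscillate.* Let $q$ be a positive periodic solution with $\|q_t-x_+\|\ge\delta_1$ for all $t$. Write
$$\dot q=q(x_+^2-q^2)+\alpha(q(t)-q(t-\tau)).$$
Multiply by $\dot q$, average, and use (9). This bounds $\langle\dot q^2\rangle$, and hence also $\langle q^2(x_+^2-q^2)^2\rangle$, by $C(x_+^2-\langle q^2\rangle)$. Next, multiply
$$\delta_1^2\le2(q(t)-x_+)^2+2\tau\int_{t-\tau}^t\dot q^2$$
by $q(t)^2$ and average. We obtain $\delta_1^2\langle q^2\rangle\le C(x_+^2-\langle q^2\rangle)$.

Thus $\langle q^2\rangle$ stays a fixed amount below $x_+^2$, while $(1-A_*)/3$ tends to $x_+^2$ as $P\to P_H$. By Lemma 5 and (F1), almost every $z\notin D_+\cup D_-$ is attracted to a large cycle. So a neighborhood of $P_H$ lies in $\mathcal O$, and $B_\pm=D_\pm$ up to null sets. Lemma 1 gives the asymptotics of $K$.

Finally, put $r=\sqrt{\tau_H-\tau}$. If $\varepsilon\le r$, the centers of mixed boxes fill an area $O(\varepsilon r)$. If $\varepsilon>r$, they fill an area $O(\varepsilon^2)$. In that case the disks occupy a fraction $O(r^2/\varepsilon^2)$ of each box, so its entropy is $O(r/\varepsilon)$. In both cases $S_b\le C\varepsilon r$. ∎

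In particular, $x_\pm$ are exponentially stable at every parameter outside the interior of $\mathcal O$.

### D. A corner of the window

Let $U=(0.999,1)\times(-1,-0.999)\subset\Omega$.

**Lemma 6.** Let $x$ start in $U$, and let $q$ be any entire solution.

(i) All zeros of $x-q$ in $(-\tau,\infty)$ are simple. At $t=0$ this means that the one-sided derivatives are nonzero and have the same sign.

(ii) Let $t_1>-\tau$. If $x(t)-q(s)$ has one strict sign on the boundary of the quadrant $\{t\ge t_1,\ s\le s_1\}$, then it has that sign throughout the quadrant.

*Proof.* We have $x_{in}>0.999$. At a point where $x_{in}=q<\sqrt2$, we must have $|g|<0.416$. For either choice of $g$, this gives $\dot x_{in}<-0.908$. By Lemma 4(i), $x_{in}-q$ has negative slope at each zero, so it has at most one. The induction in the proof of Lemma 2(i) now gives (i).

For (ii), sweep the quadrant from its corner by the segments $t-s=\text{const}$. On the first segment that contains a zero, the difference between $x$ and a translate of $q$ vanishes at an interior point without changing sign. This contradicts (i). ∎

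The lemma also applies to $-x$, by symmetry. If $\alpha\tau>1$, then $\tau>1$, and solutions from $U$ satisfy $x(-1)>\sqrt2$.

**Lemma 7.** If $P\in\mathcal O$, then $U$ does not meet $B_+\cup B_-$. If $P\notin\mathcal O$, then there is no escaping solution.

*Proof.* By (7), we may assume $\alpha\tau>1$. Let $x$ start in $U$.

Let $q$ be a large cycle with its minimum at $s_1$. Suppose $x(t_1)>\max q$, which holds for $t_1=-1$. If $x\ge\min q$ after $t_1$, then the inequality is strict by Lemma 6(i). Lemma 6(ii) and Lemma 4(ii) then give $x>\max q>x_+$ forever, contrary to (6). So $x$ later falls below $\min q$. By symmetry it then exceeds $\max q$ again, and so on. This proves the first statement.

Now let $P\notin\mathcal O$, and suppose $q$ is escaping. By the Corollary, some solution $x$ from $U$ ends in a well. Replacing it by $-x$ if necessary, we assume $\liminf x>0$.

Put $Q=\sup_{s<s_0}q(s)$. This value is attained at some time $s_1$ by a solution $\tilde q$, which is either $q$ or a limit of its translates from $-\infty$. We have $0<\tilde q\le Q$ on $(-\infty,s_1]$. Stability of $x_+$ excludes $\tilde q\equiv x_+$, so $Q>x_+$ by Lemma 4(ii).

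We claim that there is $t_1$ with $x(t_1)>Q$ and $x>0$ on $[t_1,\infty)$. If $x$ has no zero, take $t_1=-1$. Otherwise let $t_*$ be its last zero, and suppose $x\le Q$ afterwards. Then $x<Q$ there by Lemma 6(i). Applying Lemma 6(ii) to $\tilde q$, with corner $(t_*,s_1)$, gives
$$\inf_{s\le s_1}\tilde q(s)\ge\sup_{t\ge t_*}x(t)\ge x_+,$$
where the last inequality follows from (6). By (6) again, $\tilde q\to x_+$ at $-\infty$. Stability then forces $\tilde q\equiv x_+$, a contradiction. This proves the claim.

For $s_2<s_0$ close enough to $s_0$, we have $q(s_2)<\inf_{t\ge t_1}x(t)$. Apply Lemma 6(ii) to $q$ with corner $(t_1,s_2)$, and let $s_2\uparrow s_0$. We obtain $x\ge Q>x_+$ after $t_1$, contrary to (6). ∎

### E. The smooth regime: proof of (a)

**Lemma 8.** Let $P\notin\mathcal O$.

(i) Every solution tends to $0$ or satisfies $\liminf|x|>0$.

(ii) If $\inf_{t\ge T}x>0$, then the same holds, with the same $T$, for nearby initial functions and parameters.

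*Proof.* The unstable manifold of $0$ consists of the origin and two orbits $\pm u$, with $u>0$ near $-\infty$. A homoclinic orbit would make $u$ escaping, so there is none. By (F1) and the stability of $x_\pm$, every limit set is then a steady state or a periodic orbit without zeros. This proves (i).

For (ii), choose $0<\delta<\inf_{t\ge T}x$ so small that every solution remaining in $[-\delta,\delta]$ tends to $0$. If (ii) fails, there are solutions $x^n\to x$ that first reach the value $1/n$ after $T$ at times $t_n$. Let $s_n<t_n$ be the last time at which $x^n=\delta$. Then $s_n\to\infty$.

Along a subsequence, $x^n(s_n+\cdot)$ converges to an entire solution $q$, and $t_n-s_n\to s_0\le\infty$. We have $q(0)=\delta$ and $q\ge0$ before $s_0$, so $q>0$ there. Either $q(s_0)=0$, or $s_0=\infty$ and $q\le\delta$ on $[0,\infty)$. In both cases $q$ is escaping, contrary to Lemma 7. ∎

Thus $B_\pm$ are open, and their complement is $B_0$. Since $u$ is not escaping, $u>0$ everywhere and $\liminf_{t\to\infty}u>0$.

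Take $z_0\in B_0$, and choose $T\ge t_0$ so that its solution is very close to $0$ after $T-\tau$. Some nonzero directional derivative $y$ vanishes at $T$. Since $A=1-3x^2>\alpha$ afterwards, Lemma 2(ii) with $\nu=0$ shows that $|y|$ increases forever. Tangent vectors to the stable manifold of $0$ decay. So $z\mapsto x_T$ is transverse to that hypersurface, and $B_0$ is a smooth curve near $z_0$, once we know that no other nearby point returns to $0$.

This follows from the saddle-point property. Nearby solutions off the local stable manifold leave the neighborhood of $0$ close to $u$ or to $-u$, according to their side. By Lemma 8(ii), they then remain in the corresponding well and have no further zero.

Lemma 1 now applies. The curve passes through $z=0$, so $0<K<\infty$.

Finally, some point of $U$ lies in $B_\pm$. By Lemma 8(ii) it still does so for nearby parameters, and by Lemma 7 these parameters are outside $\mathcal O$. Hence $\mathcal O$ is closed. ∎

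### F. The fold: proof of (c)

Fix $P_F\in\partial\mathcal O$. For $P\notin\mathcal O$, put $\mu=|P-P_F|$. Let $Z(z)$ be the number of zeros of $x$ after $t_0$, with $Z(0)=0$.

*Many switches force a long boundary.* Let $\Gamma'=\{z:x(t_0)=0\}$. Since the Jacobian $w$ does not vanish, this is a regular curve whose length is bounded for $P$ near $P_F$. By simplicity of zeros and Lemma 8(ii), $Z$ is locally constant off $\Gamma\cup\Gamma'$.

Near any point, $Z$ varies by at most two. Indeed, at most one zero can cross the time $t_0$. By Lemma 2(ii) with $A=1-x^2$, at most one zero occurs during the final passage near the saddle.

Counting crossings on horizontal and vertical lines, we see that the total variation of $Z$ in $\operatorname{int}\Omega$ is at most a constant times the length of $\Gamma\cup\Gamma'$ there. Moreover, $Z=0$ on a fixed neighborhood of $(x_+,0)$, because $x_+$ is exponentially stable at $P_F$. The Poincaré inequality for functions of bounded variation and (5) give
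$$\int_\Omega Z\,dz\le C(K+1), \tag{11}$$
with $C$ independent of $P$.

*The cycles at $P_F$ are degenerate.* We have $P_F\in\mathcal O$. By Lemma 7 and the Corollary, almost every $z\in U$ is attracted at $P_F$ to a large cycle $q$. Fix such a $z$.

By the proof of Lemma 6, every difference $x-q(\cdot+s)$ has at most one sign change per delay interval. This property passes to limits. It therefore holds for $q-q(\cdot+s)$, and then for $\dot q$. So (F2) applies to the variational equation along $q$.

If the multiplier $1$ were algebraically simple, $q$ would persist for all nearby parameters, contrary to $P_F\in\partial\mathcal O$. Hence it is double, and all other multipliers lie inside the unit circle.

*Passage is slow.* We now use the classical bottleneck estimate [18]. Apply (F3) to the return map of $q$ over enough periods to make it sufficiently smooth. The center map is one-dimensional and increasing, and
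$$F_P(r)=r+O(r^2+\mu).$$
At $P_F$, the solution from $z$ meets the section with a center coordinate $r_0$ whose iterates tend to $0$. At $P$, the coordinate is $r_0+O(\mu)$. Its iterates must eventually leave the neighborhood, because $Z$ is finite.

If $r_0\ne0$ and $\mu$ is small, the iterates move monotonically in the same direction as at $P_F$. They must therefore traverse $[-\sqrt\mu,\sqrt\mu]$. If $r_0=0$, they must travel from $O(\mu)$ to an end of this interval. In the interval each step is $O(\mu)$, and monotonicity of $F_P$ prevents a jump over it. So the number of returns is at least a constant times $\mu^{-1/2}$, and each return produces a zero.

Consequently $\liminf_{\mu\to0}\sqrt\mu\,Z(z)>0$ for almost every $z\in U$. Fatou's lemma, applied along any sequence $P\to P_F$, and (11) give $\liminf\sqrt\mu\,K>0$. ∎

### G. The threshold: proof of (e)

The condition $\alpha\tau>1$ follows from (7). Put $m_0=f(1/\sqrt3)=2/\sqrt{27}$, the maximum of $f$ on $[0,\infty)$. Then $\alpha\sqrt{1+\alpha}>m_0$ exactly when $\alpha>1/3$.

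Suppose $\alpha\le1/3$. By Lemma 4, a large cycle would satisfy $\dot q\ge f(q)-m_0$ and $\max q>x_+>1/\sqrt3$. Scalar comparison would then keep it above $1/\sqrt3$, which is impossible.

Now suppose $\alpha>1/3$. Choose $m\in(1,\sqrt{1+\alpha})$ with $\alpha m>m_0$. Since $f(v)+\alpha v>0$ on $(0,m]$, there are levels $m_0<m_1<\dots<m_n=m$ with $f+\alpha m_{j-1}>0$ on $[0,m_j]$. Choose $T$, independent of $\tau$, with two properties:

- For each $j$, the solution of $\dot v=f(v)+\alpha m_{j-1}$ with $v(0)=0$ exceeds $m_j$ for $t\ge T$.
- The solution of $\dot v=f(v)-\alpha m$ with $v(0)=2$ reaches $0$ before time $T$.

Put $R=(n+1)T$ and take $\tau>(n+1)R$. Let the initial function equal $-m$ on $[-\tau,-R]$ and rise linearly to $0$ on $[-R,0]$. Then $|x|<2$, and the zeros of $x$ are more than $\tau$ apart. We claim that there are infinitely many successive zeros $0=s_0<s_1<\cdots$, and that
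$$(-1)^kx(s_k+t)\ge m_j\quad\text{for }jT\le t\le\tau-jR,\quad1\le j\le n. \tag{12}$$

For $k=0$ this follows from the first property of $T$. Assume (12) for some $k$, which by symmetry we take even. The case $j=n$ and the second property of $T$ give a next zero $s_{k+1}=s_k+\tau+r$, with $0<r\le R$.

Before that zero, $x$ descends through $1/\sqrt3$ at some time $t'$. There $\alpha x(t'-\tau)\ge m_0$, so $t'-\tau\in(s_k,s_k+r)$. Since $\dot x\ge f(x)$ on $[s_k,s_k+\tau]$, it follows that $x\ge m_0$ on $[s_k+r,s_k+\tau]$.

The function $v(t)=-x(s_{k+1}+t)$ is nonnegative on $[0,\tau]$ and satisfies
$$\dot v=f(v)+\alpha x(s_k+r+t).$$
For $0\le j<n$, the last term is at least $\alpha m_j$ when $jT\le t\le\tau-(j+1)R$. Scalar comparison gives (12) for $k+1$.

This solution violates Lemma 8(i). Hence $P\in\mathcal O$. ∎

### H. The pitchfork: proof of (b)

For $1\le\alpha\le1/\tau$, the origin is the only steady state. By (7) it attracts every solution, so $S_b=0$.

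At $\alpha=1$ the characteristic function is $\lambda(1-\int_0^\tau e^{-\lambda\sigma}d\sigma)$. Since $\tau<1$, the root $0$ is simple and all other roots are stable. So (F3) applies, with a one-dimensional center manifold. Lemmas 2 and 3 remain valid at $\alpha=1$.

Fix $z_0\in\Omega$ and a large $T$. For $(z,\alpha)$ near $(z_0,1)$, let $r_\alpha(z)$ be the center coordinate of $\pi_P(x_T)$, normalized to vanish at the origin. For $\alpha<1$, the center flow has exactly the three steady states $0$ and $x_\pm$. Hence $\Gamma=\{r_\alpha=0\}$ near $z_0$.

Suppose $r_1(z_0)=0$. Choose $\nu>0$ below the contraction rate of the fibers and so small that $1+\nu>e^{\nu\tau}$. If $T$ is large, Lemma 2(ii) applies to the directional derivative that vanishes at $T$. That derivative decays no faster than $e^{-\nu t}$, so it is not tangent to the fiber. Thus $\nabla r_1(z_0)\ne0$.

By compactness and the implicit function theorem, the length of $\Gamma$ stays bounded as $\alpha\uparrow1$. The arc through $z=0$ gives a positive lower bound. Formula (5) completes the proof. ∎

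## V. Conclusion

The growth of the basin entropy in this system announces the birth of a large cycle. The mechanism is inequality (11): the mean number of switches between the wells bounds the length of the basin boundary from below. The coefficient $K$ diverges at a fold that strictly precedes the Hopf bifurcation, and it vanishes at the Hopf bifurcation itself. For $-1/2\le c<-1/3$ the fold occurs alone. The theorem also proves two numerical findings of [3]: the linear scaling with box size, before the fold and near the Hopf curve, and the absence of divergence at the pitchfork.

Some questions remain open. We have proved only a lower bound at the fold. We have not shown that the fold is nondegenerate or that $\partial\mathcal O$ is a single curve, and we have not described the entropy throughout the interval between the two bifurcations. Attracting cycles within one well, the only source of a difference between our labels and those of [3], are excluded for $\alpha\tau\le1$. Near and beyond the Hopf curve, such cycles attract only a null set. We have not ruled them out elsewhere. Finally, sinusoidal histories with $\tau>2$ are not covered by Lemma 3.
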